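\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newtheorem{clm}{Claim}
\newtheorem*{ua}{Ultrapower Axiom}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RF}{\leq_{\mathrm{RF}}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}
\title{Distributivity of the Rudin-Frol\'ik order\\ under the Ultrapower Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg showed that under the Ultrapower Axiom, the Rudin-Frol\'ik predecessors of a countably complete ultrafilter form a finite lattice. We study which lattices arise. Our main theorem is that for an ultrafilter on $\lambda$ the lattice is distributive, provided that $2^\delta=\delta^+$ whenever $\delta<\lambda$ and $\delta^+$ carries a uniform countably complete ultrafilter. This proviso is vacuous up to the least cardinal $\kappa$ that is $\kappa^+$-supercompact, and it always holds in the canonical inner models. It follows that all factorizations of the ultrafilter into irreducibles have the same length $n$, and that it has at most $2^n$ predecessors. Conversely, if there is an inaccessible limit of measurable cardinals, then every finite distributive lattice occurs.
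\end{abstract}

\section{Introduction}
This paper concerns the ways in which a countably complete ultrafilter can be written as a finite iteration of irreducible ultrafilters. These factorizations are the maximal chains below the ultrafilter in the Rudin-Frol\'ik order. In ZFC, an ultrafilter can have infinitely many predecessors in this order, as Gitik \cite{Gitik} showed. Assuming the Ultrapower Axiom (UA), Goldberg \cite{RF} proved that the predecessors, taken up to isomorphism, form a finite lattice; see also \cite[Chapter 5]{Book}. His theorem does not say which finite lattices occur, whether two factorizations have the same length, or how many predecessors there can be for a given length. To our knowledge these questions have remained open.

Our main theorem (Theorem~\ref{Main}) is that the lattice is {\it distributive}. Hence all factorizations have the same length $n$, the number of predecessors lies between $n+1$ and $2^n$, and the ultrafilter is in exactly one way an irredundant join of join-irreducible ultrafilters. Nothing more can be said about the lattice: under UA and a modest large cardinal hypothesis, every finite distributive lattice occurs (Theorem~\ref{Realization}).

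The main theorem has one proviso. Call a cardinal $\delta$ {\it exceptional} if $\delta^+$ carries a uniform countably complete ultrafilter and $2^\delta>\delta^+$. The theorem applies to the ultrafilters on $\lambda$ when no cardinal below $\lambda$ is exceptional. Under UA, this is automatic if $\lambda$ is at most the least cardinal $\kappa$ that is $\kappa^+$-supercompact. Under GCH it is true of every $\lambda$. We know of no model of UA with an exceptional cardinal, but we have not been able to remove the proviso. Section~\ref{Last} explains where it is used.

The proof shows that two ultrapowers lying immediately below a third one form a product over their meet. This is established by a simultaneous induction with the statement that every ultrafilter below an irreducible one in the seed order is internal to it. The closest earlier results are Goldberg's theorems on the linearity of the Mitchell order on Dodd solid and generalized normal ultrafilters \cite{MO,Frechet}, and Schlutzenberg's analysis of the countably complete ultrafilters of a short extender mouse \cite{Measures}. Our argument uses no fine structure. The material in Sections~\ref{RFSection} and~\ref{SeedSection}, and the results quoted in Section~\ref{FrechetSection}, are taken from Goldberg's work and the earlier work on which it builds.

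\section{Notation}
\begin{defn}
An {\it ultrapower} is an inner model $M_U$ obtained as the ultrapower of $V$ by a countably complete, possibly principal, ultrafilter $U$. The associated embedding is $j_U$. When $U$ is a countably complete ultrafilter of an inner model $M$, the same objects computed in $M$ are denoted $M_U^M$ and $j_U^M$, and $j^M_U$ is called an {\it internal ultrapower embedding} of $M$.
\end{defn}

Quantifiers over ultrapowers abbreviate quantifiers over ultrafilters. We do not distinguish between an ultrafilter on an ordinal and its restriction to a smaller ordinal that belongs to it.

\begin{defn}
If $\ell:V\to N$ is an ultrapower embedding and $S\subseteq N$, then $\Hull(S)$ is the class of all $\ell(f)(s_1,\dots,s_n)$, where $f\in V$ and $s_1,\dots,s_n\in S$.
\end{defn}

Thus $\Hull(S)$ is the least elementary substructure of $N$ containing $\ell[V]\cup S$. The intersection of two hulls is again a hull.

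\section{The Rudin-Frol\'ik order}\label{RFSection}
For countably complete ultrafilters $U$ and $W$, one writes $U\RF W$ if $j_W=k\circ j_U$ for some internal ultrapower embedding $k:M_U\to M_W$.

\begin{ua}
Any two countably complete ultrafilters have a countably complete upper bound in $\RF$.
\end{ua}

It will be convenient to order the models themselves. We write $M\leq N$ if $N$ is an internal ultrapower of $M$, and $[M,N]$ for the corresponding interval. The following theorem collects what we need from \cite[Sections 4--8]{RF}.

\begin{thm}[UA; Goldberg]\label{Basics}
\leavevmode
\begin{enumerate}[(1)]
\item For each ultrapower $M$ there is exactly one ultrapower embedding $j_M:V\to M$. If $M\leq N$, there is exactly one internal ultrapower embedding $k_{MN}:M\to N$, and $k_{MN}\circ j_M=j_N$.
\item The ultrapowers form a lattice under $\leq$, and $M\vee M'$ is the hull of the images of $M$ and $M'$ in it.
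\item Every interval $[V,N]$ is finite.
\item If $M,M'\leq N$ and $k_{MN}[M]\subseteq k_{M'N}[M']$, then $M\leq M'$.
\item If $M\leq N$ and $e:M\to N$ is any elementary embedding, then $k_{MN}(\alpha)\leq e(\alpha)$ for all ordinals $\alpha$.
\item Let $p$ be the Dodd parameter of $N$, that is, the lexicographically least finite set of ordinals with $N=\Hull(p)$. If $\gamma\in p$, then $\gamma\notin\Hull((p\setminus(\gamma+1))\cup\gamma)$.\qed
\end{enumerate}
\end{thm}

So $[V,M_W]$ is the lattice of isomorphism types of predecessors of $W$. We write $M\lessdot N$, and say that $N$ {\it covers} $M$, if $M<N$ and nothing lies strictly in between. This means that $N$ is the ultrapower of $M$ by an ultrafilter that is {\it irreducible} in $M$.

The ultrapowers $N\geq M$ are exactly the ultrapowers of the universe as computed in $M$, and $M$ satisfies UA. Thus all our definitions and results relativize to $M$, in which case we say they hold {\it over} $M$.

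\begin{defn}
Suppose $M\leq Q$ and $N=M^M_W$. Then $k_{MQ}(N)$ denotes $M^Q_{k_{MQ}(W)}$.
\end{defn}

By elementarity, the operation $N\mapsto k_{MQ}(N)$ is well-defined and injective, and it preserves and reflects all first-order properties. For example, $M\lessdot N$ if and only if $Q\lessdot k_{MQ}(N)$.

\section{The seed order and the internal relation}\label{SeedSection}
We assume UA throughout this section. Let $\Omega$ be the linear order obtained as the direct limit of the ordinals of all ultrapowers under the maps $k_{MN}$. For an ordinal $a$, let $|a|_N\in\Omega$ be the image of $a$ regarded as an ordinal of $N$.

\begin{defn}
Suppose $M$ is an ultrapower and $\xi\in\Omega$. Choose $N\geq M$ and $a$ with $\xi=|a|_N$. The {\it type} $\tp(\xi/M)$ is the $M$-ultrafilter derived from $k_{MN}$ using $a$.
\end{defn}

The type belongs to $M$ and does not depend on the choice of $N$.

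\begin{defn}
Suppose $M\leq N$. An ordinal $a$ {\it generates $N$ over $M$} if $N=\Hull(k_{MN}[M]\cup\{a\})$. The least such ordinal is $a(N/M)$, and $o(N/M)=|a(N/M)|_N$. For $Q,N\geq M$, we set $Q\prec_M N$ if $o(Q/M)<o(N/M)$. The {\it width} of $N$ over $M$ is the least $\lambda$ such that $a(N/M)<k_{MN}(\lambda)$.
\end{defn}

We drop the reference to $M$ when $M=V$. The relation $\prec_M$ is the seed order of $M$ restricted to the ultrafilters $\tp(o(N/M)/M)$. It is therefore a wellorder, definable over $M$ \cite[Section 6]{RF}. The width of $M_W^M$ over $M$ is the least $M$-cardinality of a set in $W$. If $Q$ has smaller width than $N$ over $M$, then $Q\prec_M N$.

\begin{lma}[UA]\label{Minimality}
Suppose $a$ generates $N$ over $M$. If $\xi\in\Omega$ and $\tp(\xi/M)=\tp(|a|_N/M)$, then $|a|_N\leq\xi$.
\begin{proof}
Choose $N'\geq N$ and $b$ with $\xi=|b|_{N'}$. The equality of types gives an elementary $e:N\to N'$ with $e(a)=b$. Now apply Theorem~\ref{Basics}(5).
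\end{proof}
\end{lma}

\begin{lma}[UA]\label{Monotone}
If $M\leq Q\leq N$, then $o(Q/M)\leq o(N/M)$. If $M\leq Q$ and $M\leq N$, then $o((Q\vee N)/Q)\leq o(N/M)$.
\begin{proof}
For the first statement, let $a=a(N/M)$ and $b=a(Q/M)$, and fix $f\in M$ with $k_{QN}(b)=k_{MN}(f)(a)$. If $a<k_{QN}(b)$, then by elementarity $b=k_{MQ}(f)(b')$ for some $b'<b$, against the minimality of $b$. The second statement holds because the image of $a(N/M)$ generates $Q\vee N$ over $Q$.
\end{proof}
\end{lma}

The next definition is Goldberg's internal relation \cite{IR}, and the lemma after it is a form of his characterization of this relation by translation functions.

\begin{defn}
Suppose $M\leq Q$ and $M\leq N$. We write $Q\sqsubset_M N$ if the restriction $k_{MQ}\res N:N\to k_{MQ}(N)$ is an internal ultrapower embedding of $N$.
\end{defn}

\begin{lma}[UA]\label{Internal}
Suppose $M\leq Q$ and $a$ generates $N$ over $M$. Let $k=k_{MQ}$. Then $|a|_N\leq|k(a)|_{k(N)}$, and the following are equivalent:
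\begin{enumerate}[(1)]
\item $Q\sqsubset_M N$.
\item $|a|_N=|k(a)|_{k(N)}$.
\item $\tp(|a|_N/Q)=k(\tp(|a|_N/M))$.
\end{enumerate}
These conditions imply $Q\vee N=k(N)$. In particular, $o(N/M)\leq o(k(N)/Q)$, with equality if and only if $Q\sqsubset_M N$.
\begin{proof}
Let $W=\tp(|a|_N/M)$. By elementarity, $k(a)$ generates $k(N)$ over $Q$, and its type over $Q$ is $k(W)$. Its type over $M$ is therefore $W$, so the inequality follows from Lemma~\ref{Minimality}.

If (1) holds, then $k\res N=k_{N,k(N)}$, which gives (2). Clearly (2) implies (3). Assume (3). The image of $a$ generates $Q\vee N$ over $Q$ and has type $k(W)$ over $Q$. So $Q\vee N=k(N)$, and the image of $a$ is $k(a)$. The embeddings $k\res N$ and $k_{N,k(N)}$ thus agree on $k_{MN}[M]\cup\{a\}$, and so they are equal. This gives (1).
\end{proof}
\end{lma}

\section{Fr\'echet cardinals and closure}\label{FrechetSection}
\begin{defn}
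An infinite cardinal $\nu$ is {\it Fr\'echet} if it is the width of an ultrapower; equivalently, if it carries a countably complete ultrafilter all of whose sets have size $\nu$. In this case $K_\nu$ is the $\prec$-least ultrapower of width $\nu$. An infinite cardinal $\delta$ is {\it exceptional} if $\delta^+$ is Fr\'echet and $2^\delta>\delta^+$.
\end{defn}

\begin{defn}
An ultrapower $N$ is {\it tame} if no cardinal below its width is exceptional. It is {\it absorbing} if $Q\sqsubset N$ for every $Q\prec N$.
\end{defn}

We use three known facts. The first is due to Prikry; see \cite[Section 3]{Frechet}. The second is due to Ketonen \cite{Ketonen}, and appears in this form in \cite[Section 3.1]{SC}. The third is due to Goldberg \cite[Sections 3 and 7]{Frechet}.

\begin{thm}[UA]\label{FrechetFacts}
\leavevmode
\begin{enumerate}[(1)]
\item If $\nu$ is regular and $\nu^+$ is Fr\'echet, then $\nu$ is Fr\'echet.
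\item Suppose $\kappa\leq\nu$ are regular and every regular cardinal in $[\kappa,\nu]$ is Fr\'echet. Let $i=j_{K_\nu}$. Then $i[\nu]$ is contained in a set $\sigma\in K_\nu$ whose cardinality in $K_\nu$ is less than $i(\kappa)$.
\item Suppose $\nu$ is the least Fr\'echet cardinal above an infinite cardinal $\eta$, and $\nu\neq\eta^+$. If $N$ is an ultrapower such that $Q\sqsubset N$ for all $Q\preceq K_\nu$, then $j_N$ moves no ordinal less than or equal to $\nu$.\qed
\end{enumerate}
\end{thm}

The following lemma is in the spirit of the closure theorems for irreducible ultrafilters in \cite{SC}. It is short because we assume that $N$ is absorbing.

\begin{lma}[UA]\label{Closure}
Suppose $N$ is absorbing, $\eta$ is an infinite cardinal that is not exceptional, and some $Q\prec N$ has width greater than $\eta$. Then $N$ is closed under sequences of length $2^\eta$.
\begin{proof}
Let $j=j_N$, and let $\kappa$ be its critical point. If $\eta<\kappa$, then $2^\eta<\kappa$ and there is nothing to prove. So assume $\kappa\leq\eta$.

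Let $\eta'$ be a cardinal in $[\kappa,\eta]$, and let $\nu$ be the least Fr\'echet cardinal above $\eta'$. Then $K_\nu\preceq Q\prec N$. Since $N$ is absorbing and $j$ moves $\kappa$, Theorem~\ref{FrechetFacts}(3) gives $\nu=(\eta')^+$. By Theorem~\ref{FrechetFacts}(1), every regular cardinal in $[\kappa,\eta^+]$ is Fr\'echet. As $\eta$ is not exceptional, $2^\eta=\eta^+$.

Let $K=K_{\eta^+}=M_U$ and $i=j_K$. By Theorem~\ref{FrechetFacts}(2), there is a set $\sigma=[f]_U$ containing $i[\eta^+]$ such that each $f(\alpha)$ is a subset of $\eta^+$ of size less than $\kappa$. Let $\tau=[\alpha\mapsto j(f(\alpha))]_U$, an element of $i(N)$. Since $j(f(\alpha))=j[f(\alpha)]$, for every ordinal $\xi$,
\[i(\xi)\in\tau\iff \xi\in j[f(\alpha)]\text{ for $U$-almost all }\alpha\iff\xi\in j[\eta^+].\]
Because $K\sqsubset N$, the embedding $i\res N$ is definable over $N$ and $\tau\in N$. Hence $j[\eta^+]\in N$. Since $N$ is an ultrapower, it is closed under $\eta^+$-sequences.
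\end{proof}
\end{lma}

\section{Covering squares}
In this section we prove that two lower covers of an ultrapower form a product over their meet.

\begin{thm}[UA]\label{Square}
Suppose $N$ covers two distinct ultrapowers, and $N$ is tame and absorbing over each of them. Then they can be named $M_0$ and $M_1$ so that the following hold, where $P=M_0\wedge M_1$:
\begin{enumerate}[(1)]
\item $P\lessdot M_0$ and $P\lessdot M_1$.
\item $M_0\prec_P M_1$ and $N=k_{PM_0}(M_1)$.
\item $k_{PN}[P]=k_{M_0N}[M_0]\cap k_{M_1N}[M_1]$.
\end{enumerate}
\end{thm}

The proof takes up the rest of the section. The idea is as follows. Let $x$ and $y$ be points of $N$ that generate the images of $M_0$ and $M_1$. The type of $y$ over $M_0$ is a function of $x$, and we must show that this function is constant. To do this we take a second copy of $x$ with the same type over $M_1$, and compute the type of $y$ over the two copies in two ways.

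\subsection{The setup}
Let $k_i=k_{M_iN}$, let $H_i=k_i[M_i]$, and let $H=H_0\cap H_1$. Then $H$ is a hull in $N$. Since $N=M_0\vee M_1$, we have $N=\Hull(H_0\cup H_1)$, and neither $H_i$ contains the other.

Let $p_i$ be the image in $N$ of the Dodd parameter of $M_i$, and let $\gamma$ be the largest element of the symmetric difference of $p_0$ and $p_1$. We choose the names so that $\gamma\in p_1$. The set $c=p_1\setminus(\gamma+1)=p_0\setminus(\gamma+1)$ belongs to $H$, and $H_0=\Hull(c\cup(p_0\cap\gamma))$. By Theorem~\ref{Basics}(6) and the elementarity of $k_1$, we have $\gamma\notin\Hull(c\cup\gamma)$. Therefore
\begin{equation}\label{Gamma}
\gamma\in H_1,\qquad \gamma\notin\Hull(H_0\cup\gamma),\qquad N=\Hull(H_0\cup(\gamma+1)).
\end{equation}
In particular, $\gamma\leq a(N/M_0)$.

Let $x$ be the least ordinal such that $H_0=\Hull(H\cup\{x\})$, and let $\bar x=k_0^{-1}(x)$. Then $x\notin H_1$. We also have $x<\gamma$. Indeed, using ordinal exponentiation, $p_0\cap\gamma$ is coded by an ordinal below $2^\gamma$ through its binary expansion. Moreover $2^\gamma=\gamma$, since otherwise the binary expansion of $\gamma$ would put $\gamma$ in $\Hull(\gamma)$.

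Fix an ordinal $y$ with $H_1=\Hull(\{y\})$, and an ordinal $\zeta\in j_N[V]$ above $y$ and $\gamma$. Every element of $H_0$ has the form $g(x)$ for a function $g\in H$ with domain $\zeta$.

Let $C\in M_0$ be the ultrafilter on $k_0^{-1}(\zeta)$ derived from $k_0$ using $y$. Let $\theta$ be least such that $x<k_1(\theta)$, and let $F\in M_1$ be the ultrafilter on $\theta$ derived from $k_1$ using $x$. Note that $k_1(\theta)\leq\gamma$. Put $C^*=k_0(C)$ and $F^*=k_1(F)$. For $X\subseteq\zeta$,
\begin{align}
X\in C^*&\iff y\in X\qquad\text{if }X\in H_0,\label{CStar}\\
X\in F^*&\iff x\in X\qquad\text{if }X\in H_1.\label{FStar}
\end{align}

Finally, let $k':N\to N'$ be the ultrapower of $N$ by $F^*$, and put
\[x_0=k'(x),\qquad x_1=[\id]_{F^*}.\]
Let $D$ be the $M_0$-ultrafilter derived from $k'\circ k_0$ using $x_1$. Let $Q=M_D^{M_0}$, and let $i:Q\to N'$ be the factor embedding. Since $F^*$ is nonprincipal, so is $D$. The range of $i$ consists of the points $k'(g)(x_0,x_1)$ with $g\in H$.

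\begin{clm}\label{QSmall}
$Q\prec_{M_0}N$, and hence $Q\sqsubset_{M_0}N$.
\end{clm}
\begin{proof}
We have $x_1<k'(k_1(\theta))\leq k'(\gamma)$. By Lemma~\ref{Minimality},
\[o(Q/M_0)\leq|x_1|_{N'}<|\gamma|_N\leq o(N/M_0).\]
The second statement follows because $N$ is absorbing over $M_0$.
\end{proof}

\subsection{The ultrafilter $F$ concentrates on $H$}
\begin{clm}\label{Amenable}
$k_0\res\Pow(\bar x)^{M_0}$ belongs to $N$.
\end{clm}
\begin{proof}
Let $\lambda$ be the width of $N$ over $M_0$. Let $\delta\leq\lambda$ be the supremum of the widths over $M_0$ of the ultrapowers that precede $N$ in $\prec_{M_0}$. By Claim~\ref{QSmall}, $\delta$ is an infinite cardinal of $M_0$.

It suffices to show that $x<k_0(\delta)$. For then the $M_0$-cardinality $\eta$ of $\bar x$ is less than $\delta$. It is infinite since $x\notin H_1$, and it is not exceptional in $M_0$ since $N$ is tame over $M_0$. The claim then follows from Lemma~\ref{Closure} applied in $M_0$.

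As $x<\gamma\leq a(N/M_0)<k_0(\lambda)$, we may assume that $\delta<\lambda$. Then $\delta$ is the supremum of the Fr\'echet cardinals of $M_0$ below $\lambda$. Let $\delta^*=k_0(\delta)$. We have $\delta^*\leq\gamma$, since otherwise \eqref{Gamma} would show that $N$ has width at most $\delta$ over $M_0$. So $\delta^*$ is the supremum of the Fr\'echet cardinals of $N$ that are at most $\gamma$. Thus $\delta^*$ is definable from $\gamma$, and $\delta^*\in H$.

By Claim~\ref{QSmall}, some $S\in D$ has size at most $\delta$ in $M_0$, and $k_0(S)\in F^*$. Write $k_0(S)=g(x)$, where $g\in H$ maps $\zeta$ to subsets of $\zeta$ of size at most $\delta^*$ in $N$. For $z<\zeta$, let $r(z)$ be the least $w$ such that $z$ lies in the closure of $\{w\}$ under the set mapping $g$. Then $r\in H$, each fiber of $r$ has size at most $\delta^*$ in $N$, and $r(z')\leq r(z)$ whenever $z'\in g(z)$.

Let $\xi$ be least such that $\{z:r(z)\leq\xi\}\in F^*$. Then $\xi\in H_1$. Since $g(x)\in F^*$, we have $\xi\leq r(x)$. By \eqref{FStar}, $r(x)\leq\xi$. Hence $r(x)=\xi\in H$, and so the fiber of $r$ containing $x$ belongs to $H$. Let $b\in H$ be an injection from this fiber into $\delta^*$. Then $H_0=\Hull(H\cup\{b(x)\})$, so $x\leq b(x)<\delta^*$ by the minimality of $x$.
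\end{proof}

\begin{clm}\label{Concentrates}
Every $X\in H_1$ with $x\in X$ contains an element of $H$.
\end{clm}
\begin{proof}
For $Y\in\Pow(x)^N$, let $\pi(Y)=k_0(k_0^{-1}[Y])$. By Claim~\ref{Amenable}, $\pi\in N$, and so $\pi\in M_1$. The map $\pi$ is a countably complete Boolean homomorphism from $\Pow(x)^N$ to itself, and it fixes every $Y\in H_0$. For an ordinal $w<x$, $\pi(w)$ is the least ordinal in $H_0$ greater than or equal to $w$. So if $w\notin H_0$, then $w\in\pi(w)$.

Suppose that $X\in H_1$ contains $x$ and is disjoint from $H$. The set $I=\{z<\theta:k_1(z)\in X\}$ belongs to $F$. For $z\in I$ we have $k_1(z)\notin H_0$ and $k_1(z)<x$. Working in $M_1$, define for $z\in I$
\[E_z=\{Y\subseteq\theta:k_1(z)\in\pi(k_1(Y)\cap x)\}.\]
This is a countably complete ultrafilter on $\theta$, and $z\in E_z$ because $k_1(z)\in\pi(k_1(z))$. If $Y\in M_1$ and $k_1(Y)\in H$, then $k_1(Y\cap\theta)\cap x=k_1(Y)\cap x$ belongs to $H_0$. In this case $Y\cap\theta\in E_z$ if and only if $z\in Y$.

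Let $E\in N$ be the value at $x$ of $k_1(\langle E_z:z\in I\rangle)$. Then $E$ is a countably complete ultrafilter of $N$, and $x\in E$. For $Y\in H$, we have $Y\cap k_1(\theta)\in E$ if and only if $x\in Y$.

Let $k^*:N\to N^*$ be the ultrapower of $N$ by $E$, and let $b=[\id]_E$. Then $b<k^*(x)$, and for $Y\in H$, we have $b\in k^*(Y)$ if and only if $x\in Y$. Consequently
\[e(k_0^{-1}(g(x)))=k^*(g)(b)\qquad(g\in H)\]
defines an elementary embedding $e:M_0\to N^*$. But $e(\bar x)=b<k^*(x)=k_{M_0N^*}(\bar x)$, which contradicts Theorem~\ref{Basics}(5).
\end{proof}

\subsection{The intersection is an ultrapower}
\begin{clm}\label{Constant}
$C^*\in H$.
\end{clm}
\begin{proof}
Fix $h\in H$ with $C^*=h(x)$, and let $Z=i^{-1}(k'(h)(x_1))\in Q$. We first show that $Z$ is the $Q$-ultrafilter derived from $i$ using $k'(y)$.

Let $g\in H$ be a function from $\zeta\times\zeta$ to subsets of $\zeta$. Let $\varphi(z,w)$ be the statement
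\[y\in g(z,w)\iff g(z,w)\in h(w),\]
and let
\[T=\{z<\zeta:\{w<\zeta:\varphi(z,w)\}\in F^*\}.\]
Then $T\in H_1$. Suppose $z\in H\cap\zeta$. Then $g(z,x)\in H_0$, so $\varphi(z,x)$ holds by \eqref{CStar}. Since $\{w<\zeta:\varphi(z,w)\}$ belongs to $H_1$, \eqref{FStar} gives $z\in T$. Thus $\zeta\setminus T$ is disjoint from $H$, and by Claim~\ref{Concentrates}, $x\in T$. By \L o\'s's theorem, this says that
\[k'(y)\in k'(g)(x_0,x_1)\iff k'(g)(x_0,x_1)\in k'(h)(x_1).\]
Every subset of $k'(\zeta)$ in the range of $i$ has the form $k'(g)(x_0,x_1)$, so $Z$ is the derived ultrafilter.

Now $N'$ is the hull of $i[Q]\cup\{k'(y)\}$. So $i$ is the internal ultrapower embedding of $Q$ given by $Z$. In other words, $Q\leq N'$, $i=k_{QN'}$, and $Z=\tp(|y|_N/Q)$. On the other hand, $y$ generates $N$ over $M_0$, and $Q\sqsubset_{M_0}N$ by Claim~\ref{QSmall}. By Lemma~\ref{Internal}, $Z=k_{M_0Q}(C)$. Applying $i$, we get $k'(h)(x_1)=k'(C^*)$. That is,
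\[\{w:h(w)=C^*\}\in F^*.\]
So $C^*$ is definable in $N$ from $h$ and $F^*$, both of which lie in $H_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Square}]
Write $\ell=j_N$. If $u\in H$, then $u=\ell(f)(y)$ for some $f$, and by \eqref{CStar}, $\ell(f)$ takes the constant value $u$ on a set in $C^*$. Together with Claim~\ref{Constant}, this shows that $H=\Hull(\{C^*\})$. The transitive collapse $P$ of $H$ is therefore an ultrapower. Let $e:P\to N$ be the inverse of the collapse.

We claim that $e^{-1}[X]\in P$ for all $X\in N$. The set $X'=k_1(k_1^{-1}[X])$ belongs to $H_1$ and has the same elements from $H_1$ as $X$. Write $X'=\ell(f)(y)$, and define in $N$
\[X''=\{u:\{w<\zeta:u\in\ell(f)(w)\}\in C^*\}.\]
Then $X''\in H$. By \eqref{CStar}, $X''$ has the same elements from $H_0$ as $X'$. So $e^{-1}[X]=e^{-1}(X'')\in P$.

It follows that every ultrafilter derived from $e$ belongs to $P$. Since $N$ is the hull of a single point, $e$ is an internal ultrapower embedding. Thus $P\leq N$ and $k_{PN}[P]=H$. By Theorem~\ref{Basics}(4), $P=M_0\wedge M_1$. This proves (3).

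Let $W=e^{-1}(C^*)$. By \eqref{CStar}, $\tp(|y|_N/R)=k_{PR}(W)$ for every $R\in[P,M_0]$. In particular, $M_1=M^P_W$. Suppose $P<R\leq M_0$. Then $R\not\leq M_1$, so $R\vee M_1=N$, and $y$ generates $N$ over $R$. Therefore
\begin{equation}\label{Product}
N=k_{PR}(M_1).
\end{equation}
Taking $R=M_0$ in \eqref{Product} and using $M_0\lessdot N$, we get $P\lessdot M_1$ by elementarity. Applying \eqref{Product} again, we get $R\lessdot N$ for every such $R$, which forces $R=M_0$. So $P\lessdot M_0$, and (1) holds.

Finally, $o(M_0/P)=|x|_N<|\gamma|_N$, while $|\gamma|_N\leq o(M_1/P)$ by \eqref{Gamma}. With \eqref{Product}, this proves (2).
\end{proof}

\section{Irreducible ultrafilters are absorbing}
We now show that the absorption hypothesis in Theorem~\ref{Square} is automatic.

\begin{thm}[UA]\label{Absorbing}
If $M\lessdot N$ and $N$ is tame over $M$, then $N$ is absorbing over $M$.
\begin{proof}
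Suppose not. By elementarity, there is a counterexample over $V$. Let $B$ be the $\prec$-least tame cover of $V$ that is not absorbing. Fix $A\prec B$ with $A\not\sqsubset B$, and let $N=A\vee B$.

Call a pair $M\leq M'$ {\it small} if $M'\prec_M j_M(B)$. Every cover of $V$ that precedes $B$ is tame, and hence absorbing. By elementarity, if $M\lessdot M'$ is small, then $M'$ is tame and absorbing over $M$.

Lemmas~\ref{Monotone} and~\ref{Internal} provide two kinds of small pairs. If $A\leq M\leq N$, then $N=M\vee B$, and
\begin{equation}\label{AboveA}
o(N/M)\leq o(B/V)<o(j_A(B)/A)\leq o(j_M(B)/M).
\end{equation}
The strict inequality uses $A\not\sqsubset B$. If $B\leq M\leq M'\leq N$, then $N=M\vee A$, and
\begin{equation}\label{AboveB}
o(M'/M)\leq o(N/M)\leq o(A/V)<o(B/V)\leq o(j_M(B)/M).
\end{equation}

By Theorem~\ref{Basics}(3), there is a chain
\[B=N_r\lessdot\cdots\lessdot N_1\lessdot N_0=N.\]
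Each of its steps is small by \eqref{AboveB}. We will find, for each $n\leq r$, a small pair $P_n\lessdot N_n$ with $B\not\leq P_n$.

Since $A\prec B$, Lemma~\ref{Monotone} shows that $B\not\leq A$, so $A<N$. Choose $P_0$ with $A\leq P_0\lessdot N$. This pair is small by \eqref{AboveA}, and $B\not\leq P_0$ because $A\vee B=N$.

Suppose $n<r$ and $P_n$ has been found. Then $P_n$ and $N_{n+1}$ are distinct lower covers of $N_n$, and both pairs are small. So Theorem~\ref{Square} applies. Let $P=P_n\wedge N_{n+1}$, and let $M_0,M_1$ be $P_n,N_{n+1}$ in the order that the theorem provides. We have
\[k_{PM_0}(M_1)=N_n\prec_{M_0}j_{M_0}(B)=k_{PM_0}(j_P(B)).\]
By elementarity, $M_1\prec_P j_P(B)$. Since $M_0\prec_P M_1$, both $P\lessdot M_0$ and $P\lessdot M_1$ are small. We can therefore take $P_{n+1}=P$.

In the end we obtain a small pair $P_r\lessdot B$. As $B$ covers $V$, we have $P_r=V$, and smallness says that $B\prec B$. This is a contradiction.
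\end{proof}
\end{thm}

\section{$\RF$ is distributive}
We can now prove the main theorem of the paper.

\begin{thm}[UA]\label{Main}
Suppose $W$ is a countably complete ultrafilter on a cardinal $\lambda$, and no cardinal less than $\lambda$ is exceptional. Then the isomorphism types of the Rudin-Frol\'ik predecessors of $W$ form a finite distributive lattice.
\end{thm}

We use the following classical facts about a finite lattice; see \cite{Birkhoff}. If any two distinct lower covers of an element cover their meet, then the lattice is graded. If in addition any two distinct upper covers of an element are covered by their join, then the lattice is modular, and its rank function satisfies $\rho(u\vee v)+\rho(u\wedge v)=\rho(u)+\rho(v)$. A modular lattice that is not distributive contains three distinct elements whose pairwise meets coincide and whose pairwise joins coincide.

In the last statement, the three elements can be taken to cover their meet and be covered by their join. Indeed, if $u,v,w$ are three such elements with meet $m$, choose $u'$ with $m\lessdot u'\leq u$. By the rank identity, $u'$, $(u'\vee w)\wedge v$, and $(u'\vee v)\wedge w$ are distinct covers of $m$, and all three are covered by $(u'\vee v)\wedge(u'\vee w)$.

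\begin{proof}[Proof of Theorem~\ref{Main}]
Let $L=[V,M_W]$. Suppose $M\lessdot M'$ in $L$. By Lemma~\ref{Monotone}, $o(M'/M)\leq o(M_W/V)$, so $M'$ has width at most $j_M(\lambda)$ over $M$. Thus $M'$ is tame over $M$, and by Theorem~\ref{Absorbing} it is absorbing over $M$.

By Theorem~\ref{Square}, any two distinct lower covers of an element of $L$ cover their meet. So $L$ is graded.

Suppose $M_0,M_1\in L$ are distinct covers of $P$, say with $M_0\prec_P M_1$. Then $M_0\sqsubset_P M_1$, so by Lemma~\ref{Internal},
\begin{equation}\label{Join}
M_0\vee M_1=k_{PM_0}(M_1).
\end{equation}
By elementarity this covers $M_0$. Since $L$ is graded, it also covers $M_1$. So $L$ is modular.

If $L$ is not distributive, then some $P\in L$ has covers $M_0\prec_P M_1\prec_P M_2$ with $M_0\vee M_1=M_0\vee M_2$. By \eqref{Join}, $k_{PM_0}(M_1)=k_{PM_0}(M_2)$. Hence $M_1=M_2$, a contradiction.
\end{proof}

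\subsection{Unique factorization}
\begin{defn}
An ultrapower is {\it prime} if it covers exactly one ultrapower. A {\it factorization} of $W$ is a chain $V=M_0\lessdot M_1\lessdot\cdots\lessdot M_n=M_W$, and $n$ is its {\it length}.
\end{defn}

The primes are the join-irreducible ultrapowers. The factorizations of $W$ are the representations of $j_W$ as a finite iteration of irreducible ultrafilters.

\begin{cor}[UA]\label{Unique}
Suppose $W$ is as in Theorem~\ref{Main}, and let $n$ be the number of primes below or equal to $M_W$.
\begin{enumerate}[(1)]
\item Every factorization of $W$ has length $n$, and there are at most $n!$ factorizations.
\item Up to isomorphism, $W$ has at least $n+1$ and at most $2^n$ Rudin-Frol\'ik predecessors, including itself.
\item $M_W$ is the join of a unique set of pairwise incomparable primes.
\end{enumerate}
\begin{proof}
By Birkhoff's representation theorem \cite{Birkhoff}, $[V,M_W]$ is isomorphic to the lattice of downward closed sets of its $n$ primes. The factorizations correspond to the linear extensions of the order on these primes, and the set in (3) is the set of maximal ones.
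\end{proof}
\end{cor}

\subsection{Every finite distributive lattice occurs}
The next theorem shows that the conclusion of Theorem~\ref{Main} and the bounds in Corollary~\ref{Unique} cannot be improved.

\begin{thm}[UA]\label{Realization}
Suppose there is an infinite cardinal $\mu$ with $\mu$ measurable cardinals below it. Then every finite distributive lattice is isomorphic to $[V,N]$ for some tame ultrapower $N$.
\end{thm}

The proof uses the following lemma, which produces a new prime above any given ultrapower.

\begin{lma}[UA]\label{Primes}
Suppose $M$ has width $\eta$, $\zeta\geq\eta$ is an infinite cardinal, and $\langle\kappa_\alpha:\alpha<\eta\rangle$ is an increasing sequence of measurable cardinals above $\zeta$. Then there is a prime $J$ covering $M$ whose width is greater than $\zeta$ and at most $\sup_{\alpha<\eta}\kappa_\alpha$.
\begin{proof}
Write $M=M_U$ with $U$ on $\eta$, and let $a=[\id]_U$. Let $\vec\kappa$ be the given sequence, and let $\kappa=j_M(\vec\kappa)_a$. Let $k:M\to J$ be the ultrapower of $M$ by one of its normal ultrafilters on $\kappa$.

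Since $a<j_M(\zeta)<\kappa$, we have $k(a)=a$, and $a$ is the least $\alpha$ with $\kappa<j_J(\vec\kappa)_\alpha$. It follows that $J=\Hull(\{\kappa\})$. Every smaller ordinal lies in $k[M]$, so $a(J/V)=\kappa$. This gives the bounds on the width.

Suppose $Q<J$, and let $b=k_{QJ}(a(Q/V))$. By Lemma~\ref{Monotone}, $b\leq\kappa$, and $b\neq\kappa$ since $Q\neq J$. So $b\in k[M]$, and $Q\leq M$ by Theorem~\ref{Basics}(4). Thus $M$ is the only ultrapower that $J$ covers.
\end{proof}
\end{lma}

\begin{proof}[Proof of Theorem~\ref{Realization}]
Take $\mu$ least. We first check that no $\delta<\mu$ is exceptional. If $\delta^+$ is Fr\'echet, then some $\kappa\leq\delta$ is $\delta^+$-supercompact \cite{SC}. Under UA, an ultrapower closed under $\delta^+$-sequences contains every countably complete ultrafilter on $\kappa$ \cite[Section 3]{GCH}. So there are $\kappa$ measurable cardinals below $\kappa$, and $\mu\leq\kappa\leq\delta$. Thus every ultrapower of width less than $\mu$ is tame.

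By Birkhoff's theorem and Theorem~\ref{Main}, it suffices to show that each finite partial order $R$ is isomorphic to the set of primes in $[V,N]$ for some $N$ of width less than $\mu$. We argue by induction on $|R|$, taking $N=V$ when $R$ is empty.

Let $q$ be maximal in $R$, and let $N$ work for $R\setminus\{q\}$. Let $M\leq N$ be the join of the primes corresponding to the elements below $q$. By Lemma~\ref{Primes}, there is a prime $J$ covering $M$ whose width is less than $\mu$ but greater than that of $N$. Then $J\not\leq N$, and $N\vee J$ has width less than $\mu$.

By distributivity, a prime in $[V,N\vee J]$ lies in $[V,N]$ or in $[V,J]=[V,M]\cup\{J\}$. So $J$ is the only new prime. It is maximal, and the primes strictly below it are those in $[V,M]$. By distributivity again, these correspond to the elements of $R$ below $q$. Hence $N\vee J$ works for $R$.
\end{proof}

With enough measurable cardinals, these results determine the whole order. Let $\mathbb P$ be the least class that contains the pair $(I,\alpha)$ whenever $\alpha$ is an ordinal and $I$ is a finite subset of $\mathbb P$ that is {\it closed}, in the sense that $(I',\alpha')\in I$ implies $I'\subseteq I$.

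\begin{cor}[UA]
Suppose there is a proper class of measurable cardinals and there are no exceptional cardinals. Then the Rudin-Frol\'ik order on the isomorphism types of countably complete ultrafilters is isomorphic to the inclusion order on the finite closed subsets of $\mathbb P$.
\begin{proof}
By Theorem~\ref{Main}, sending an ultrapower $M$ to the set of primes in $[V,M]$ is an isomorphism onto the finite downward closed sets of primes. By Lemma~\ref{Primes}, the primes covering $M$ form a proper class, which $\prec$ enumerates in the order type of the ordinals. By recursion, assign to the $\alpha$-th prime covering $M$ the pair $(I,\alpha)$, where $I$ is the set of pairs assigned to the primes in $[V,M]$. This is a bijection from the primes onto $\mathbb P$, and it carries the finite downward closed sets onto the finite closed sets.
\end{proof}
\end{cor}

\section{Exceptional cardinals}\label{Last}
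We close with some comments on the proviso in Theorem~\ref{Main}. The following results of Goldberg \cite{SC,GCH} leave little room for exceptional cardinals.

\begin{thm}[UA; Goldberg]
\leavevmode
\begin{enumerate}[(1)]
\item If $\delta^+$ is Fr\'echet, then some $\kappa\leq\delta$ is $\delta^+$-supercompact.
\item If $\delta^{++}$ is Fr\'echet, then $2^\delta=\delta^+$.
\item If some $\kappa\leq\delta$ is supercompact, then $2^\delta=\delta^+$.\qed
\end{enumerate}
\end{thm}

By (1), UA alone implies the conclusion of Theorem~\ref{Main} for all ultrafilters on cardinals up to and including the least $\kappa$ that is $\kappa^+$-supercompact, and for all countably complete ultrafilters if there is no such $\kappa$. By (2), the proviso asks for just one more instance of GCH than is known to follow from UA, at the top of a block of Fr\'echet cardinals.

The proviso is needed only in Claim~\ref{Amenable}. If the cardinality $\eta$ of $\bar x$ is exceptional in $M_0$, the proof of Lemma~\ref{Closure} still shows that $N$ is closed under $\eta^+$-sequences in $M_0$. But Claim~\ref{Concentrates} uses the restriction of $k_0$ to all of $\Pow(\bar x)^{M_0}$, which is then too large. A similar hypothesis, $2^{<\lambda}=\lambda$, appeared in the proof that the Mitchell order is linear on generalized normal ultrafilters \cite{MO}, and was later removed \cite{Frechet}. We do not know whether this can be done here.

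\begin{qst}
Does UA imply that the Rudin-Frol\'ik order on all countably complete ultrafilters is distributive?
\end{qst}

\end{document}
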